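\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Picard Group of the Moduli of Intersections of Two Quadrics via Two Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
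We give an elementary proof of the theorem of Asgarli and Inchiostro that the moduli stack of smooth complete intersections of two quadrics in $\bP^n$, $n\ge 3$, has cyclic Picard group of order $n\gcd(4,n+1)$. The discriminant bounds the order from above, and two signed permutation matrices bound it from below.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Many moduli stacks have the form $[X/G]$, where $X$ is the complement of a discriminant in a representation of $G$. Their Picard groups are usually computed by equivariant intersection theory \cite{EG}: one finds the irreducible components of the discriminant, and then the class of each component. Arsie and Vistoli \cite{AV} treated cyclic covers of projective spaces in this way, and Di Lorenzo \cite{DL22} treated smooth complete intersections.

Let $\cM_n$ be the stack of smooth complete intersections of two quadrics in $\bP^n$. The purpose of this note is to give a short proof of the following result.

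\begin{theorem}[{Asgarli--Inchiostro \cite[Theorem 1.1]{AI}}]\label{thm:main}
For every $n\geq 3$,
$$
\Pic(\cM_n)\cong
\begin{cases}
\bZ/n\bZ &\text{if } n \text{ is even},\\
\bZ/2n\bZ &\text{if } n\equiv 1 \pmod 4,\\
\bZ/4n\bZ &\text{if } n\equiv 3 \pmod 4.
\end{cases}
$$
Equivalently, $\Pic(\cM_n)$ is cyclic of order $nd$, where $d=\gcd(4,n+1)$.
\end{theorem}

It is easy to produce a generator $L$ and a trivialization of $L^{nd}$. The content of the theorem is that no smaller power of $L$ is trivial. We detect this at two points of the stack, namely the varieties
$$
x_0^2+\cdots+x_n^2=t_0x_0^2+\cdots+t_nx_n^2=0,
$$
where the $t_i$ are the roots of $t^{n+1}-t$, respectively of $t^{n+1}-1$. Each of them has an automorphism which rotates the $t_i$, and it is enough to see how this automorphism acts on the fiber of $L$.

\noindent This removes the main step from each of the two earlier proofs:\\
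$\bullet$ Unlike \cite{AI}, we do not identify $\cM_n$ with a quotient of the space of diagonal pencils. We do not even use that a smooth pencil can be diagonalized.\\
$\bullet$ Unlike \cite{DL22}, we do not determine the class of the divisor of singular intersections. We need to know neither that this divisor is irreducible, nor that the discriminant is a reduced equation for it. Both facts follow from the proof (Remark \ref{rmk:irreducible}).

Section \ref{section:context} discusses earlier work and sets up the moduli stack, and Section \ref{section:picard} proves Theorem \ref{thm:main}. The rest of the note is not needed for that proof. It gives short arguments for the other two theorems announced in the introduction of \cite{AI}: the comparison with hyperelliptic curves in Section \ref{section:hyperelliptic}, and the presentation by diagonal pencils in the appendix.

\textbf{Conventions:} As in \cite{AI}, the ground field $k$ is algebraically closed of characteristic $0$, and $n\geq3$. For odd characteristic, see Remark \ref{rmk:char}. Quadratic forms are identified with symmetric matrices indexed by $0,\dots,n$. We write $I$ for an identity matrix, $A^{-T}$ for $(A^{-1})^T$, and $d$ for $\gcd(4,n+1)$.

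\section{Context and Background}\label{section:context}

Asgarli and Inchiostro prove Theorem \ref{thm:main} by first presenting $\cM_n$ as a quotient of the space of diagonal pencils by a disconnected group. For this they compare automorphism groups with those of binary forms, and establish a version of Zariski's main theorem for Artin stacks. They then classify the semi-invariant units on the space of diagonal pencils.

Di Lorenzo recovers the theorem from a formula valid in every multidegree \cite{DL22}. He resolves the divisor of singular intersections, and finds its class by Schubert calculus and localization on a flag variety. The degree of this divisor had been obtained earlier by Benoist \cite{Ben} using toric geometry. Its irreducibility and the equivariant Picard group of the ambient Grassmannian can be found in \cite[Section 1.1]{DL19}. For two quadrics one can shorten this route by using the explicit polynomial $\Delta$ below, but one then has to prove that $\Delta$ is irreducible.

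The idea of bounding a Picard group from below by automorphisms is Mumford's \cite{Mum}. He used the elliptic curves with $j=0$ and $j=1728$ in his proof that $\Pic(\cM_{1,1})\cong\bZ/12\bZ$, and for $n=3$ our two varieties are these two curves. The presentation \eqref{eq:presentation} below occurs in \cite[Section 7]{AI}, and the variety attached to $t^{n+1}-1$ occurs in \cite[Section 5.2]{AI} as an example with extra automorphisms. Neither is used there to compute the Picard group. Steps 1 and 2 of our proof are standard; compare \cite[Section 5]{AV} and \cite[Section 1.1]{DL19}. Our contribution is the observation that Mumford's test completes them for every $n$.

\textbf{Notation.} Let $Q=(Q_1,Q_2)$ be a pair of symmetric matrices of size $n+1$, and let $X_Q\subseteq\bP^n$ be the subscheme defined by the two quadratic forms.\\
$\bullet$ $\cF$ is the space of pairs $Q$ such that $X_Q$ is smooth of codimension $2$.\\
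$\bullet$ $\cU\subseteq\Gr(2,H^0(\cO_{\bP^n}(2)))$ is the open set of pencils spanned by such pairs.\\
$\bullet$ $f_Q(x,y):=\det(xQ_1+yQ_2)$ and $\Delta(Q):=\disc(f_Q)$. Here $\disc$ is the usual discriminant, the polynomial in the coefficients of a binary form given by
$$
\disc\Big(\prod_{i=0}^n(\alpha_ix+\beta_iy)\Big)=\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2 .
$$

\textbf{Group actions.} A matrix $M=(m_{ij})\in\GL_2$ acts on binary forms by $(M\cdot f)(x,y)=f((x,y)M)$. This multiplies each $\alpha_i\beta_j-\alpha_j\beta_i$ by $\det M$. Absorbing a scalar $c$ into one linear factor, we get
\begin{equation}\label{eq:disc}
\disc(c\,M\cdot f)=c^{2n}\det(M)^{n(n+1)}\disc(f).
\end{equation}
An element $\gamma=(M,A)\in\GL_2\times\GL_{n+1}$ acts on pairs by
$$
(\gamma Q)_i=A^{-T}(m_{i1}Q_1+m_{i2}Q_2)A^{-1},\qquad i=1,2.
$$
Then $f_{\gamma Q}=\det(A)^{-2}M\cdot f_Q$, and therefore
\begin{equation}\label{eq:Delta}
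\Delta(\gamma Q)=\det(M)^{n(n+1)}\det(A)^{-4n}\Delta(Q).
\end{equation}
The central subgroup $Z=\{(\lambda^2I,\lambda I):\lambda\in\bG_m\}$ acts trivially. Put $\Gamma:=(\GL_2\times\GL_{n+1})/Z$.

\textbf{Moduli.} By definition, $\cM_n=[\cU/\PGL_{n+1}]$. The map $\cF\to\cU$ forgets the basis of a pencil, so it is a torsor under the normal subgroup $\GL_2\subseteq\Gamma$. Since $\Gamma/\GL_2=\PGL_{n+1}$, we have
\begin{equation}\label{eq:presentation}
\cM_n\cong[\cF/\Gamma].
\end{equation}
Thus a line bundle on $\cM_n$ is a $(\GL_2\times\GL_{n+1})$-equivariant line bundle on $\cF$ on which $Z$ acts trivially.

The only geometric fact that we need is the classical smoothness criterion \cite[Proposition 2.1]{Reid}. We include its proof.

\begin{lemma}\label{lemma:smooth}
A pair $Q$ lies in $\cF$ if and only if $\Delta(Q)\neq0$.
\end{lemma}

\begin{proof}
By the Jacobian criterion, $Q\notin\cF$ exactly when, for some $p=[x:y]\in\bP^1$, the kernel of $xQ_1+yQ_2$ contains a point of $X_Q$. It suffices to show that this happens at $p$ if and only if $f_Q$ vanishes to order at least $2$ at $p$. Using the group action, assume that $p=[1:0]$ and $Q_1=\diag(0,\dots,0,1,\dots,1)$, with $\rho$ zeros.

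If $\rho=0$, neither condition holds. If $\rho\geq2$, both hold: $Q_2$ has a nonzero isotropic vector in $\ker Q_1$, and $y$ divides two rows of $Q_1+yQ_2$. If $\rho=1$, then $\det(Q_1+yQ_2)\equiv(Q_2)_{00}\,y \pmod{y^2}$, and both conditions say that $(Q_2)_{00}=0$.
\end{proof}

\section{The Picard Group}\label{section:picard}

\subsection{Computation of the Picard group}
Suppose that $\GL_2\times\GL_s$ acts on a variety $V$. For $a,b\in\bZ$, let $L_{a,b}$ be the line bundle $V\times\bA^1$ with the action
$$
(M,A)\cdot(v,z)=\big((M,A)v,\ \det(M)^a\det(A)^b\,z\big).
$$
The next lemma is well known.

\begin{lemma}\label{lemma:characters}
If $V$ is the complement of a hypersurface in an affine space, then every equivariant line bundle on $V$ is isomorphic to some $L_{a,b}$.
\end{lemma}

\begin{proof}
The ring $\cO(V)$ is factorial, so the underlying line bundle is trivial. The action on the fibers is then multiplication by an invertible function $\varphi(M,A,v)$. The ring of functions on $\GL_2\times\GL_s\times V$ is obtained from a polynomial ring over $\cO(V)$ by inverting the two primes $\det M$ and $\det A$. Hence $\varphi=\det(M)^a\det(A)^b\,u(v)$ with $u\in\cO(V)^*$. The identity element acts trivially, so $u=1$.
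\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: a generator.} By Lemmas \ref{lemma:smooth} and \ref{lemma:characters}, every equivariant line bundle on $\cF$ is some $L_{a,b}$. The group $Z$ acts trivially on it exactly when $4a+(n+1)b=0$, that is, when $(a,b)$ is an integer multiple of $(\frac{n+1}{d},-\frac4d)$. So $\Pic(\cM_n)$ is generated by
$$
L:=L_{(n+1)/d,\,-4/d}.
$$

\textbf{Step 2: the upper bound.} By \eqref{eq:Delta}, the map $Q\mapsto(Q,\Delta(Q))$ is an equivariant section of $L^{nd}=L_{n(n+1),-4n}$. It vanishes nowhere on $\cF$, so $L^{nd}$ is trivial.

\textbf{Step 3: the lower bound.} Suppose that $L^m$ is trivial. Let $r$ be either $n$ or $n+1$, and let $\zeta$ be a primitive $r$-th root of unity. Let $t_0,\dots,t_n$ be the $r$-th roots of unity, together with $0$ if $r=n$, and put $D=\diag(t_0,\dots,t_n)$. The form $\det(xI+yD)=\prod(x+t_iy)$ has distinct roots, so $(I,D)\in\cF$.

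Multiplication by $\zeta$ permutes the $t_i$, so there is a permutation matrix $A$ with
$$
A^{-T}A^{-1}=I,\qquad A^{-T}(\zeta D)A^{-1}=D.
$$
Changing the sign of a row of $A$ preserves both identities, so we may arrange that $\det A=1$. The identities say that $(\diag(1,\zeta),A)$ fixes the point $(I,D)$. This element acts on the fiber of $L^m$ over that point by $\zeta^{m(n+1)/d}$, which must equal $1$ because $L^m$ is trivial.

Thus both $n$ and $n+1$ divide $m(n+1)/d$. They are coprime, so their product divides it too, which means that $nd\mid m$. Therefore $L$ has order exactly $nd$.
\end{proof}

\subsection{Two remarks}

\begin{remark}\label{rmk:irreducible}
It follows that $\Delta$ is an irreducible polynomial. Indeed, let $u$ be an irreducible factor. The connected group $\Gamma$ preserves each component of $\{\Delta=0\}$, so it rescales $u$ by a character. Hence $u$ is an equivariant trivialization of some $L^m$, and $nd\mid m$ by Step 3. The action of $(\lambda I,I)$ shows that $\deg u=2m(n+1)/d$. This is a multiple of $2n(n+1)=\deg\Delta$, so $\Delta/u$ is constant.
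\end{remark}

\begin{remark}\label{rmk:char}
The proof is valid as written whenever the characteristic does not divide $n(n+1)$. In arbitrary odd characteristic only Step 3 has to change, and one can argue with units, in the spirit of \cite[Section 6]{AI}. Let $u\in\cO(\cF)^*$ be an equivariant trivialization of $L^m$. The function $u(I,\diag(t_0,\dots,t_n))$ is invertible where the $t_i$ are distinct, so it equals $c\prod_{i<j}(t_i-t_j)^{e_{ij}}$. Signed permutation matrices of determinant $1$ show that it is symmetric. Hence the $e_{ij}$ are all equal to one even integer, and the degree is divisible by $n(n+1)$. The action of $(\diag(1,\lambda),I)$ shows that this degree is $m(n+1)/d$, so again $nd\mid m$.
\end{remark}

\section{Connections with Hyperelliptic Curves}\label{section:hyperelliptic}

Let $n=2g+1$, and let $\cH_g$ be the stack of smooth genus $g$ double covers of genus $0$ curves. For $g\geq2$ this is the stack of hyperelliptic curves. Let $B$ be the space of binary forms of degree $2g+2$ with nonzero discriminant. Arsie and Vistoli \cite[Section 4]{AV} prove that
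$$
\cH_g\cong[B/(\GL_2/\mu_{g+1})],
$$
where $\GL_2$ acts by linear substitutions and $f\in B$ corresponds to the curve $z^2=f(x,y)$. The map $M\mapsto(M,1)$ identifies $\GL_2/\mu_{g+1}$ with
$$
H:=(\GL_2\times\GL_1)/\{(\lambda I,\lambda^{g+1})\},\qquad\text{acting by }(M,c)\cdot f=c^{-2}M\cdot f .
$$
In these terms, the morphism $\cM_n\to\cH_g$ of \cite[Section 7]{AI} is induced by $Q\mapsto f_Q$ and by the homomorphism $\Gamma\to H$, $(M,A)\mapsto(M,\det A)$.

\begin{theorem}[{\cite[Theorem 1.3]{AI}}]
The pull-back $\Pic(\cH_g)\to\Pic(\cM_{2g+1})$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:characters} with $s=1$, every line bundle on $[B/H]$ is an $L_{a,b}$ with $2a+(g+1)b=0$. This is the equation $4a+(n+1)b=0$ of Step 1. So $\Pic(\cH_g)$ is generated by $L':=L_{(n+1)/d,-4/d}$, and by \eqref{eq:disc} the discriminant trivializes $(L')^{nd}$. The pull-back of $L'$ is $L$, which is a generator of order $nd$. The pull-back map is therefore bijective.
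\end{proof}

\appendix
\section{The Diagonal Slice}

Here we derive the presentation of \cite{AI} from the classical diagonalization of pencils, carried out over a local ring.

Let $W\subseteq\cF$ consist of the pairs of diagonal matrices. By Lemma \ref{lemma:smooth}, it is the space of $2\times(n+1)$ matrices whose $2\times2$ minors are all invertible. Let $N=\bG_m^{n+1}\rtimes S_{n+1}\subseteq\GL_{n+1}$ be the group of monomial matrices. For $e=1,2$, the group
$$
G_{-e}:=(\GL_2\times N)/\{(\lambda^eI,\lambda I)\}
$$
acts on $W$ as follows: $\GL_2$ multiplies on the left, $S_{n+1}$ permutes the columns, and $(\lambda_i)\in\bG_m^{n+1}$ multiplies the $i$-th column by $\lambda_i^{-e}$. Thus $G_{-2}$ is a subgroup of $\Gamma$, and squaring the $\lambda_i$ defines a homomorphism $G_{-2}\to G_{-1}$. Finally, let $U^\circ\subseteq\bP^{n+1}$ be the space of binary forms of degree $n+1$ with distinct roots, up to scalars.

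\begin{theorem}[{\cite[Theorem 1.2]{AI}}]
The inclusion $W\subseteq\cF$ and the map $w\mapsto[f_w]$ induce isomorphisms
$$
[W/G_{-2}]\cong\cM_n\qquad\text{and}\qquad[W/G_{-1}]\cong[U^\circ/\PGL_2].
$$
They identify $[W/G_{-2}]\to[W/G_{-1}]$ with the morphism induced by $Q\mapsto[f_Q]$.
\end{theorem}

\begin{proof}
Each group maps to $\PGL_2$ by $(M,A)\mapsto[M]$, so the last assertion already holds on the level of spaces and groups. The stacks are of finite presentation over $k$. It is therefore enough to check that the two morphisms are equivalences on $R$-points, where $R$ is a strictly henselian local $k$-algebra. Torsors under smooth groups over $R$ are trivial, so in each case $[X/G](R)$ is the groupoid of the action of $G(R)$ on $X(R)$.

\underline{Binary forms.} Let $f$ be a form over $R$ with invertible discriminant. After a substitution in $\GL_2(k)$, its coefficient of $x^{n+1}$ is a unit. Hensel's lemma gives $f=c\prod(x+t_iy)$, with $c$ and all $t_i-t_j$ ($i\neq j$) invertible. Since $R$ is local, the $t_i$ are unique up to order. So $W(R)\to U^\circ(R)$ is surjective, and two points in a fiber differ by a unique permutation and rescaling of the columns. In other words, the kernel $N(R)$ of the surjection $G_{-1}(R)\to\PGL_2(R)$ acts simply transitively on each fiber. This proves the second isomorphism.

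\underline{Pencils.} Let $Q\in\cF(R)$. Applying the previous paragraph to $f_Q$, we may assume that $Q_1$ is invertible and that $E=Q_1^{-1}Q_2$ has characteristic polynomial $\prod(t-t_i)$, with the $t_i-t_j$ invertible. By the Cayley--Hamilton and Chinese remainder theorems, $R^{n+1}=\bigoplus\ker(E-t_i)$. Reducing modulo the maximal ideal, we see that each summand is free of rank one, say with generator $v_i$. Since
$$
t_i\,v_i^TQ_1v_j=v_i^TQ_2v_j=t_j\,v_i^TQ_1v_j,
$$
the $v_i$ are orthogonal for both forms. Conversely, a basis that is orthogonal for both forms diagonalizes $E$. So $R^{n+1}$ has exactly one unordered decomposition into lines that are orthogonal for the whole pencil.

Existence shows that every $\Gamma(R)$-orbit in $\cF(R)$ meets $W(R)$. Uniqueness shows that if $(M,A)$ carries a point of $W(R)$ into $W(R)$, then $A$ permutes the coordinate lines, so that $(M,A)\in G_{-2}(R)$. Hence $[W/G_{-2}](R)\to[\cF/\Gamma](R)$ is essentially surjective and fully faithful.
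\end{proof}

\end{document}
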